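\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F^2_\phi}
\newcommand{\cA}{\mathcal A_\phi}
\newcommand{\cG}{\mathcal G_\phi}
\newcommand{\cB}{\mathcal B_\rho}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\db}{\overline\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Sarason's conjecture on weighted Fock spaces]{Sarason's conjecture for Toeplitz products on weighted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Sarason's conjecture on a class of weighted Fock spaces over the plane which contains all doubling Fock spaces: a Toeplitz product $T_uT_{\overline v}$ with entire symbols is bounded if and only if the product of the Berezin transforms of $|u|^2$ and $|v|^2$ is bounded. Over $\C^n$ with $n\ge2$ we disprove the conjecture, using arbitrarily small periodic perturbations of the Gaussian weight. When the complex Hessian of the weight is bounded above and below, we show in every dimension that boundedness is equivalent to Sarason's condition with some exponent $p>2$ in place of $2$. These results answer a question of Virtanen.
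\end{abstract}

\maketitle

\section{Introduction}

A {\em weight} on $\C^n$ is a real-valued, measurable and locally bounded function $\phi$. Let $L^2_\phi$ be the Hilbert space with inner product and norm
$$
\ip{f}{g}:=\int_{\C^n} f\,\overline g\,e^{-2\phi}\,dV,\qquad \|f\|:=\ip ff^{1/2},
$$
where $dV$ is Lebesgue measure, written $dA$ when $n=1$. The {\em weighted Fock space} $\F$ consists of the entire functions in $L^2_\phi$. We write $P$ for the orthogonal projection onto $\F$ and $K_w=K(\cdot,w)$ for the reproducing kernel. For all weights considered below $K(w,w)>0$, and we put
$$
k_w:=\frac{K_w}{\|K_w\|},\qquad \kappa(z,w):=|K(z,w)|\,e^{-\phi(z)-\phi(w)}.
$$
The {\em Berezin transform} of a function $f\ge0$ is
$$
\widetilde f(w):=\int_{\C^n} f\,|k_w|^2e^{-2\phi}\,dV\in[0,\infty].
$$

In this paper $u$ and $v$ always denote entire functions, neither identically zero. The Toeplitz operator with symbol $b$ is $T_bf:=P(bf)$, so $T_{\overline v}K_w=\overline{v(w)}K_w$ when $v$ grows moderately. As usual, we therefore call the {\em Toeplitz product} $T_uT_{\overline v}$ {\em bounded} if there is a bounded operator $T$ on $\F$ with
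\begin{equation}\label{eq:def}
TK_w=\overline{v(w)}\,uK_w\qquad(w\in\C^n).
\end{equation}
For $p\ge2$ put
$$
\cS_p(u,v):=\sup_{w\in\C^n}\widetilde{|u|^p}(w)\,\widetilde{|v|^p}(w).
$$
{\em Sarason's conjecture} for $\F$ is the statement that $T_uT_{\overline v}$ is bounded if and only if $\cS_2(u,v)<\infty$.

Sarason \cite{Sa} posed the product problem, and suggested this answer, for the Hardy and Bergman spaces of the disk. In both spaces the condition $\cS_2<\infty$ is necessary and the condition $\cS_p<\infty$ for some $p>2$ is sufficient \cite{Sa,Zh,SZ1}. The conjecture itself was disproved by Nazarov \cite{N} for the Hardy space and by Aleman, Pott and Reguera \cite{APR} for the Bergman space.

On Fock spaces the known results are positive. For the Gaussian weight on $\C^n$, Cho, Park and Zhu \cite{CPZ} proved that $T_uT_{\overline v}$ is bounded exactly when $u=e^g$ and $v=ce^{-g}$ with $g$ affine; see also Isralowitz \cite{I}. Bommier-Hato, Youssfi and Zhu \cite{BYZ} treated $2\phi=|z|^{2m}$, $m\ge1$, on $\C$. They proved Sarason's conjecture there and showed that the admissible $g$ are the polynomials of degree at most $m$. Fock--Sobolev and polyanalytic versions appear in \cite{CWXC,Ca}. These works rest on explicit formulas for the kernel. Virtanen \cite[Section 4]{V} asked what happens for more general weights, beginning with those whose Laplacian is bounded above and below.

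We settle this problem, and the answer depends on the dimension. Call a weight $\phi$ on $\C$ {\em regular} if there is a Lipschitz function $\rho:\C\to(0,\infty)$ with the following properties:
\begin{enumerate}
\item[(R1)] $\phi-\psi$ is bounded for some real $\psi\in C^2(\C)$ with $\Delta\psi\approx\rho^{-2}$;
\item[(R2)] for each $R>0$ there is $c_R>0$ such that $\rho(z)\ge c_R\,\rho(w)$ whenever $|z-w|\le R\rho(w)$.
\end{enumerate}
Weights with $\Delta\phi\approx1$ are regular. So are all subharmonic weights whose Laplacian is a doubling measure, and rapidly growing weights such as $e^{|z|^2}$; see Section \ref{sec:regular}. No symmetry is assumed. Let $\cB$ be the space of entire functions $g$ for which the seminorm $\sup\rho|g'|$ is finite, and let $\cG$ be the set of entire functions $g$ such that
\begin{equation}\label{eq:G}
\sup_{w\in\C}\int_\C \kappa(z,w)\,e^{|\re(g(z)-g(w))|}\,\frac{\rho(w)}{\rho(z)}\,dA(z)<\infty.
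\end{equation}

\begin{thm}\label{thm:plane}
For a regular weight $\phi$ on $\C$, the following three conditions are equivalent:
\begin{enumerate}
\item[(a)] $T_uT_{\overline v}$ is bounded on $\F$;
\item[(b)] $\cS_2(u,v)<\infty$;
\item[(c)] $u=e^g$ and $v=ce^{-g}$ for some $g\in\cG$ and some constant $c\ne0$.
\end{enumerate}
Moreover, $\cG$ is an open, convex and symmetric subset of $\cB$ containing $0$.
\end{thm}

In arbitrary dimension we consider weights satisfying
\begin{equation}\label{eq:hess}
\phi\in C^2(\C^n),\qquad \sum_{j,k=1}^n\frac{\partial^2\phi}{\partial z_j\partial\overline z_k}(z)\,\xi_j\overline\xi_k\approx|\xi|^2\qquad(z,\xi\in\C^n).
\end{equation}

\begin{thm}\label{thm:bump}
Let $n\ge1$ and let $\phi$ satisfy \eqref{eq:hess}. Then $T_uT_{\overline v}$ is bounded on $\F$ if and only if $\cS_p(u,v)<\infty$ for some $p>2$. In that case $u=e^g$ and $v=ce^{-g}$ with $g$ affine.
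\end{thm}

When $n\ge2$ one cannot take $p=2$. To see this, write $z_j=x_j+iy_j$, fix $\epsilon>0$, and define $\phi$ by
\begin{equation}\label{eq:periodic}
e^{-2\phi(z)}=\pi^{-n}e^{-|z|^2}\Bigl\{1-\epsilon\sum_{j=1}^n\bigl(\cos\sqrt{8\pi}\,x_j+\cos\sqrt{8\pi}\,y_j\bigr)\Bigr\}.
\end{equation}
For small $\epsilon$ this weight is real analytic and satisfies \eqref{eq:hess}. For $a\in\C^n$ put $z\cdot\overline a:=\sum_jz_j\overline a_j$ and
$$
s(a):=\epsilon e^{-\pi}\sum_{j=1}^n\bigl\{\cosh(\sqrt{2\pi}\,\re a_j)+\cosh(\sqrt{2\pi}\,\im a_j)\bigr\}.
$$

\begin{thm}\label{thm:example}
Let $\phi$ be given by \eqref{eq:periodic} with $\epsilon>0$ sufficiently small. Let $u(z)=e^{z\cdot\overline a}$ and $v=1/u$.
\begin{enumerate}
\item[(a)] For every $n\ge1$, $T_uT_{\overline v}$ is bounded on $\F$ if and only if $s(a)<1$.
\item[(b)] For $n\ge2$, $\cS_2(u,v)<\infty$ if and only if $s(a)\le1$.
\end{enumerate}
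In particular, Sarason's conjecture is false on $\F$ for every $n\ge2$.
\end{thm}

For the weights treated in \cite{CPZ,BYZ} on $\C$, the results there say that $\cG=\cB$. Theorem \ref{thm:example}(a) shows that this equality can fail for a planar weight with $\Delta\phi\approx1$. Thus it is Sarason's condition, and not the explicit list of symbols, that carries over to general planar weights.

The proofs run as follows.
\begin{itemize}
\item \textbf{The planar case (Sections 3 and 4).} Sarason's condition is a weighted $L^2$ bound for the kernels, and we improve it to the $L^1$ bound \eqref{eq:G} with the same weight. Cutting off the reproducing formula produces error terms controlled by the Dirichlet integral of the cut-off function. In the plane this integral can be made arbitrarily small, so the errors can be absorbed. The absorption is in the spirit of the Simon--Lieb argument in statistical mechanics \cite{Si,L}.
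\item \textbf{Arbitrary dimension (Section 5).} A bounded product is the inverse of a Toeplitz operator with unimodular symbol, a relation familiar from the disk \cite{CU,SZ2}. The method of Combes and Thomas \cite{CT} then gives Theorem \ref{thm:bump}. For the weight \eqref{eq:periodic}, the kernel is expressed through the Green function of a random walk on $\Z^{2n}$. At the critical parameter this Green function is square summable as soon as $2n\ge4$. The same dimension threshold is known from directed polymers \cite{Bo}.
\end{itemize}

Section \ref{sec:prelim} contains standard reductions and estimates. Section \ref{sec:dbar} provides the $\db$-estimates behind the cut-off formula. Theorem \ref{thm:plane} is proved in Section \ref{sec:plane}, and Theorems \ref{thm:bump} and \ref{thm:example} in Section \ref{sec:higher}.

\medskip
{\it Constants.} We write $X\lesssim Y$ when $X\le CY$ with $C$ independent of the variables in play, and $X\approx Y$ when this holds in both directions. In Sections \ref{sec:regular}, \ref{sec:local} and \ref{sec:dbar}, and in the proof of Proposition \ref{prop:main}, these constants depend only on $\phi$, $\psi$ and $\rho$. The unweighted Lebesgue norms are denoted by $\|\cdot\|_p$, and $D(w,r)$ is the open disk with center $w$ and radius $r$.

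\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to exponential symbols}
Let $\cA$ be the set of entire functions $g$ such that
$$
\Lambda(g):=\sup_{w}\bigl\|e^{|\re(g-g(w))|}k_w\bigr\|<\infty.
$$
This set is symmetric and contains $0$, and it is convex by H\"older's inequality. The arguments in the next lemma are those of \cite{CPZ,BYZ}.

\begin{lem}\label{lem:basic}
Let $\phi$ be a weight on $\C^n$ with $K(w,w)>0$ for all $w$.
\begin{enumerate}
\item[(a)] For $p\ge2$, $\cS_p(u,v)<\infty$ if and only if $u=e^g$ and $v=ce^{-g}$ with $c\neq0$ and $\frac p2g\in\cA$.
\item[(b)] If $T=T_uT_{\overline v}$ is bounded, then $T^*=T_vT_{\overline u}$ and $\cS_2(u,v)<\infty$.
\item[(c)] Let $u=e^g$ and $v=ce^{-g}$ with $g\in\cA$. If the kernel $\kappa(z,w)e^{|\re(g(z)-g(w))|}$ defines a bounded operator on $L^2(dV)$, then $T_uT_{\overline v}$ is bounded.
\end{enumerate}
\end{lem}

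\begin{proof}
(a) If $uk_w\in\F$, then $u(w)=\ip{uk_w}{k_w}$. Hence $|u|^2\le\widetilde{|u|^2}$, and $|u|^p\le\widetilde{|u|^p}$ by Jensen's inequality. The same holds for $v$. So $\cS_p(u,v)<\infty$ forces $uv$ to be bounded, and hence equal to a constant $c\ne0$. For $u=e^g$ and $v=ce^{-g}$ we have
$$
\widetilde{|u|^p}(w)\,\widetilde{|v|^p}(w)=|c|^p\,\bigl\|e^{\frac p2(g-g(w))}k_w\bigr\|^2\,\bigl\|e^{-\frac p2(g-g(w))}k_w\bigr\|^2 .
$$
Both norms are at least $1$, so their product is bounded if and only if each of them is.

(b) By \eqref{eq:def}, $T^*K_w(z)=\overline{TK_z(w)}=\overline{u(w)}v(z)K_w(z)$. Also $\ip{Tk_w}{k_w}=u(w)\overline{v(w)}$, so $uv$ is a constant $c\ne0$. Therefore
$$
\widetilde{|u|^2}(w)\widetilde{|v|^2}(w)=|c|^{-2}\|Tk_w\|^2\|T^*k_w\|^2\le|c|^{-2}\|T\|^4 .
$$

(c) Since $g\in\cA$, the functions $uK_z$ and $vK_z$ belong to $\F$. By hypothesis, $Sf(z):=u(z)\ip{f}{vK_z}$ defines a bounded operator on $L^2_\phi$. We have $SK_w=\overline{v(w)}uK_w\in\F$. As the kernels span a dense subspace of $\F$, the restriction of $S$ to $\F$ is the required operator.
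\end{proof}

\subsection{Regular weights}\label{sec:regular}
If $\Delta\phi\approx1$, we may take $\rho$ constant, and $\cB$ consists of the affine functions. Condition (R2) also holds whenever $\rho$ is $C^1$ and $\nabla\rho\to0$ at infinity. This covers $\phi=e^{|z|^2}$ with $\rho=(\Delta\phi)^{-1/2}$.

Next let $\phi$ be subharmonic, and suppose that $\mu=\Delta\phi$ is a nonzero doubling measure. Define $\rho$ by $\mu(D(z,\rho(z)))=1$. Then $\rho$ is Lipschitz, and (R1) is \cite[Theorem 14]{MMO}. By \cite[Lemma 2.1]{Ch} there is $N>0$ such that $r/r'\lesssim(\mu(D)/\mu(D'))^N$ for intersecting disks $D,D'$ of radii $r>r'$. Applied to $D(w,(R+1)\rho(w))$ and $D(z,\rho(z))$, this gives (R2) with $1/c_R$ growing polynomially in $R$. In particular, $\cB$ is then a finite-dimensional space of polynomials.

From now until the end of Section \ref{sec:plane}, $\phi$ is a regular weight. Multiplying $\rho$ by a constant changes nothing, so we assume $|\rho(z)-\rho(w)|\le\frac12|z-w|$. Thus $\rho\approx\rho(w)$ on $D(w,\rho(w))$.

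We use H\"ormander's theorem \cite{Ho} in the following form; for non-smooth weights see \cite[Chapter VIII]{De}. {\em Let $\theta$ be subharmonic on $\C$ with $\Delta\theta\ge\frac12\Delta\psi$ as distributions. If $\rho\gamma e^{-\theta}\in L^2$, then there is $\xi$ with}
\begin{equation}\label{eq:hormander}
\db\xi=\gamma,\qquad\|\xi e^{-\theta}\|_2\lesssim\|\rho\gamma e^{-\theta}\|_2 .
\end{equation}

\subsection{Local estimates}\label{sec:local}
Let $\cH$ be the class of bounded real functions $h\in C^2(\C)$ with $|\Delta h|\le\frac12\Delta\psi$. No estimate below depends on $\|h\|_\infty$.

\begin{lem}\label{lem:majorant}
Let $h\in\cH$ and $D=D(w,r)$ with $\frac12\rho(w)\le r\le\rho(w)$. There is a function $q$, holomorphic on $D$ and continuous on $\overline D$, such that
$$
\re q(z)-\psi(z)-h(z)\approx1-\frac{|z-w|^2}{r^2}\qquad(z\in\overline D).
$$
\end{lem}

\begin{proof}
Let $\re q$ be the Poisson integral of the boundary values of $\psi+h$. These values are $C^2$, so $q$ is continuous on $\overline D$. The function $\re q-\psi-h$ vanishes on $\partial D$, and minus its Laplacian is comparable to $r^{-2}$. Now apply the maximum principle.
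\end{proof}

Take $h=0$ and $r=\rho(w)$. For entire $F$, the mean value property and Cauchy's estimate applied to $Fe^{-q}$ give
\begin{gather}
|F(w)|e^{-\phi(w)}\lesssim\frac1{\rho(w)^2}\int_{D(w,\rho(w))}|F|e^{-\phi}\,dA\lesssim\frac{\|F\|}{\rho(w)},\label{eq:submean}\\
|(Fe^{-q})'(w)|\lesssim\rho(w)^{-2}\|F\|.\label{eq:cauchy}
\end{gather}
The next estimate is known for doubling weights \cite{MMO}. We prove it in the generality we need.

\begin{lem}\label{lem:diagonal}
$\|K_w\|\approx\rho(w)^{-1}e^{\phi(w)}$ for $w\in\C$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:submean}. For the lower bound put $r=\rho(w)$. Given $M\ge2$, let $\mu$ be the probability measure on $D(w,Mr)$ with density proportional to $(r+|z-w|)^{-2}$, and set
$$
\sigma(z):=\log|z-w|-\int\log|z-\zeta|\,d\mu(\zeta).
$$
Since $\rho(z)\le r+|z-w|$, the density of $\mu$ is $\lesssim(\log M)^{-1}\rho^{-2}$. So we can fix $M$, independent of $w$, such that $\Delta\sigma\ge-\frac12\Delta\psi$. As $\mu$ is radial about $w$, we have $\sigma\le0$. On $D(w,r)$ the function $\sigma(z)-\log(|z-w|/r)$ is bounded, uniformly in $w$.

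Take $q$ as in \eqref{eq:cauchy}. Choose $\eta\in C_c^\infty(D(w,r))$ with $0\le\eta\le1$, $\eta=1$ on $D(w,r/2)$ and $|\nabla\eta|\lesssim1/r$. By \eqref{eq:hormander} with $\theta=\psi+\sigma$, there is $\xi$ with $\db\xi=e^q\db\eta$ and $\|\xi e^{-\psi-\sigma}\|_2\lesssim r$. Then $\|\xi\|\lesssim r$. Also $\xi(w)=0$, because $\xi$ is holomorphic near $w$ and $e^{-2\sigma}$ is not integrable there. The entire function $F=\eta e^q-\xi$ thus satisfies $\|F\|\lesssim r$ and $|F(w)|\approx e^{\phi(w)}$. Finally, $\|K_w\|\ge|F(w)|/\|F\|$.
\end{proof}

\subsection{Kernel estimates in several variables}
Suppose that $\phi$ satisfies \eqref{eq:hess}. By \cite{SV} there are $\delta_0,r_0>0$ such that
\begin{equation}\label{eq:SV}
\kappa(z,w)\lesssim e^{-\delta_0|z-w|}\ \text{ for all }z,w,\qquad \kappa(z,w)\gtrsim1\ \text{ for }|z-w|\le r_0 .
\end{equation}
In particular, $|k_w(z)|e^{-\phi(z)}\approx\kappa(z,w)$.

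\section{The Cut-off Reproducing Formula}\label{sec:dbar}

A function orthogonal to $\F$ can be written in terms of a $\db$-derivative. The first estimate below is Hedenmalm's dual form of H\"ormander's theorem \cite{He}. The second comes from a maximum principle; see \cite{Be} for related uniform estimates. It is important that a single solution serves for all $h\in\cH$.

\begin{lem}\label{lem:V}
Let $\nu\in L^2_\phi$ be orthogonal to $\F$. There is $V_\nu\in L^2_{\rm loc}(\C)$ with $\db V_\nu=\overline\nu e^{-2\phi}$ such that, for every $h\in\cH$,
\begin{align}
\|\rho^{-1}V_\nu e^{\phi+h}\|_2&\lesssim\|\nu e^{h-\phi}\|_2,\label{eq:V2}\\
\|V_\nu e^{\phi+h}\|_\infty&\lesssim\|\rho\nu e^{h-\phi}\|_\infty.\label{eq:Vinf}
\end{align}
\end{lem}

\begin{proof}
Let $\rho\gamma\in L^2_\phi$. By \eqref{eq:hormander} there is $\xi\in L^2_\phi$ with $\db\xi=\gamma$. The number $\ell(\gamma):=-\ip\xi\nu$ does not depend on the choice of $\xi$, since $\nu\perp\F$. Given $h\in\cH$, we may choose $\xi$ by \eqref{eq:hormander} with $\theta=\psi+h$; this $\xi$ lies in $L^2_\phi$ because $h$ is bounded. Hence
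$$
|\ell(\gamma)|\lesssim\|\rho\gamma e^{-\phi-h}\|_2\,\|\nu e^{h-\phi}\|_2 .
$$
So $\ell(\gamma)=\int\gamma V\,dA$ for a function $V=V_\nu$, which satisfies \eqref{eq:V2} for every $h\in\cH$. Taking $\gamma=\db\xi$ with $\xi\in C_c^\infty$ shows that $\db V=\overline\nu e^{-2\phi}$.

To prove \eqref{eq:Vinf}, assume that its right side $m$ is finite. Then $\db V$ is locally bounded, so $V$ is continuous. Put $Z:=|V|e^{\psi+h}$. Fix $w$ and $r\in[\frac12\rho(w),\rho(w)]$, take $q$ from Lemma \ref{lem:majorant}, and let $U:=Ve^q$ on $\overline{D(w,r)}$. Then $|U|=Z$ on the boundary circle, $|\db U|\lesssim m/r$ in the disk, and $|U(w)|\ge e^{c_0}Z(w)$ for a fixed constant $c_0>0$. The Cauchy--Pompeiu formula
$$
U(w)=\frac1{2\pi}\int_0^{2\pi}U(w+re^{it})\,dt-\frac1\pi\int_{D(w,r)}\frac{\db U(\zeta)}{\zeta-w}\,dA(\zeta)
$$
therefore gives
\begin{equation}\label{eq:contract}
e^{c_0}Z(w)\le\frac1{2\pi}\int_0^{2\pi}Z(w+re^{it})\,dt+Cm .
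\end{equation}
Averaging over $r$ and using the Cauchy--Schwarz inequality, we get $Z(w)\lesssim\|Z/\rho\|_2+m$. So $Z$ is bounded, by \eqref{eq:V2}. Now \eqref{eq:contract} yields $e^{c_0}\sup Z\le\sup Z+Cm$, which is \eqref{eq:Vinf}.
\end{proof}

\begin{lem}\label{lem:green}
Let $f\in L^2_\phi$, $F=Pf$ and $w\in\C$. Let $f_w\in L^2_\phi$ vanish outside $D(w,\rho(w))$ and satisfy $Pf_w=K_w$. Put $V:=V_{f-F}$ and $Y:=V_{f_w-K_w}$. If $\chi$ is a real, compactly supported Lipschitz function equal to $1$ on $D(w,\rho(w))$, then
\begin{equation}\label{eq:green}
F(w)=\int\chi f\,\overline{K_w}\,e^{-2\phi}\,dA+\overline{\int K_wV\,\db\chi\,dA}-\int FY\,\db\chi\,dA .
\end{equation}
\end{lem}

\begin{proof}
For entire $G$ and $\nu\perp\F$, integration by parts gives
$$
\ip{\chi G}{\nu}=-\int GV_\nu\,\db\chi\,dA .
$$
Apply this first with $G=F$ and $\nu=f_w-K_w$. Since $\ip{\chi F}{f_w}=\ip F{f_w}=F(w)$, we obtain
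$$
F(w)-\ip{\chi F}{K_w}=-\int FY\,\db\chi\,dA .
$$
Apply it next with $G=K_w$ and $\nu=f-F$, and take conjugates:
$$
\ip{\chi f}{K_w}-\ip{\chi F}{K_w}=-\overline{\int K_wV\,\db\chi\,dA}.
$$
Subtracting the second identity from the first gives \eqref{eq:green}.
\end{proof}

\section{The Planar Case}\label{sec:plane}

The heart of Theorem \ref{thm:plane} is the following passage from $L^2$ to $L^1$. The case $h=h_0$ suffices for Sarason's conjecture. We allow $h$ to differ slightly from $h_0$ in order to show that $\cG$ is open.

\begin{prop}\label{prop:main}
For each $\Lambda\ge1$ there are $\delta>0$ and $C>0$ with the following property. If $h_0,h\in\cH$ satisfy $\rho|\nabla(h-h_0)|\le\delta$ and
\begin{equation}\label{eq:test}
\bigl\|e^{h_0(w)-h_0}k_w\bigr\|\le\Lambda\qquad(w\in\C),
\end{equation}
then
\begin{equation}\label{eq:L1}
\int_\C\kappa(z,w)\,e^{h(w)-h(z)}\,\frac{\rho(w)}{\rho(z)}\,dA(z)\le C\qquad(w\in\C).
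\end{equation}
\end{prop}

\begin{proof}
Let $R>1$ be a number to be chosen in Step 3, and put $\delta:=c_R(\log2)/R$. The implicit constants below do not depend on $R$ or $\Lambda$. We work with the norm
$$
N(f):=\|\rho fe^{h-\phi}\|_\infty .
$$

\medskip\noindent
\textbf{Step 1: The data at a point.}
Fix $w$ and put $r:=\rho(w)$. Take $q$ from Lemma \ref{lem:majorant} for the function $-h_0\in\cH$ and the disk $D(w,r)$. Define
$$
f_w:=\frac{e^{2\phi}}{\pi r^2}\,\overline{e^{\,q(w)-q}}\quad\text{on }D(w,r),\qquad f_w:=0\quad\text{elsewhere}.
$$
By the mean value property, $\ip G{f_w}=G(w)$ for every $G\in\F$. Thus $Pf_w=K_w$. Since $\re q-\phi+h_0$ is uniformly bounded on $D(w,r)$,
$$
\|f_we^{-h_0-\phi}\|_2\lesssim r^{-1}e^{\phi(w)-h_0(w)} .
$$
By \eqref{eq:test} and Lemma \ref{lem:diagonal},
$$
\|K_we^{-h_0-\phi}\|_2\lesssim\Lambda r^{-1}e^{\phi(w)-h_0(w)} .
$$
Hence $Y:=V_{f_w-K_w}$ satisfies, by \eqref{eq:V2} applied with $-h_0$,
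$$
\|\rho^{-1}Ye^{\phi-h_0}\|_2\lesssim\Lambda r^{-1}e^{\phi(w)-h_0(w)} .
$$
On $D_R:=D(w,Rr)$ we have $\rho\ge c_Rr$ by (R2). So on this disk $h-h_0$ differs from its value at $w$ by at most $\log 2$. It follows that
\begin{equation}\label{eq:data}
\|K_we^{-h-\phi}\|_{L^2(D_R)}+\|\rho^{-1}Ye^{\phi-h}\|_{L^2(D_R)}\lesssim\Lambda r^{-1}e^{\phi(w)-h(w)} .
\end{equation}

\medskip\noindent
\textbf{Step 2: The cut-off.}
Let $\chi=1$ on $D(w,r)$, let $\chi=0$ outside $D_R$, and let
$$
\chi(z)=1-\frac{\log(|z-w|/r)}{\log R}\qquad(r\le|z-w|\le Rr).
$$
Then
\begin{equation}\label{eq:chi}
\|\nabla\chi\|_2^2=\frac{2\pi}{\log R},\qquad\|\chi/\rho\|_2\le\frac{\sqrt\pi R}{c_R}.
\end{equation}
Let $f$ be bounded, measurable and compactly supported, and put $F=Pf$ and $V=V_{f-F}$. Because $h$ is bounded, \eqref{eq:submean} shows that $N(F)<\infty$. By the definition of $N$ and by \eqref{eq:Vinf},
$$
|f|\le N(f)\frac{e^{\phi-h}}\rho,\qquad |F|\le N(F)\frac{e^{\phi-h}}\rho,\qquad |V|\lesssim\bigl(N(f)+N(F)\bigr)e^{-\phi-h}.
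$$
Insert these bounds in \eqref{eq:green}. The Cauchy--Schwarz inequality and \eqref{eq:data} give
\begin{equation}\label{eq:key}
\rho(w)|F(w)|e^{h(w)-\phi(w)}\le C_1\Lambda\Bigl\{\|\chi/\rho\|_2\,N(f)+\|\nabla\chi\|_2\bigl(N(f)+N(F)\bigr)\Bigr\},
\end{equation}
where $C_1$ depends only on $\phi$, $\psi$ and $\rho$.

\medskip\noindent
\textbf{Step 3: Absorption.}
Choose $R$ so that $C_1\Lambda\sqrt{2\pi/\log R}\le\frac12$. Take the supremum over $w$ in \eqref{eq:key} and use \eqref{eq:chi}. Since $N(F)$ is finite, we obtain
\begin{equation}\label{eq:Pbound}
N(Pf)\le C\,N(f),\qquad C:=1+\frac{2\sqrt\pi\,C_1\Lambda R}{c_R}.
\end{equation}
Finally, fix $w$ and apply \eqref{eq:Pbound} to the function equal to $\rho^{-1}e^{\phi-h}K_w/|K_w|$ on $D(0,t)$ and to $0$ elsewhere. Evaluating $Pf$ at $w$ shows that the part of the integral \eqref{eq:L1} over $D(0,t)$ is at most $C$. Let $t\to\infty$.
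\end{proof}

Before applying the proposition, we record two inclusions.

\begin{lem}\label{lem:inclusions}
$\cG\subset\cA\subset\cB$.
\end{lem}

\begin{proof}
Let $g\in\cG$ and $G=e^{\pm(g-g(w))}K_w$. By \eqref{eq:G} and Lemma \ref{lem:diagonal},
$$
I:=\int|G|e^{-\phi}\rho^{-1}\,dA\lesssim\rho(w)^{-1}e^{\phi(w)}\lesssim\|K_w\|.
$$
By \eqref{eq:submean}, $\rho|G|e^{-\phi}\lesssim I$ everywhere. Hence $\|G\|^2\lesssim I^2\lesssim\|K_w\|^2$, and so $g\in\cA$.

Now let $g\in\cA$. Apply \eqref{eq:cauchy} to $F=(e^{g-g(w)}-1)k_w$, which vanishes at $w$ and has norm at most $\Lambda(g)+1$. We get
$$
|g'(w)|\,|k_w(w)e^{-q(w)}|\lesssim\rho(w)^{-2}\bigl(\Lambda(g)+1\bigr).
$$
Since $|k_w(w)e^{-q(w)}|\approx\rho(w)^{-1}$ by Lemma \ref{lem:diagonal}, we have $g\in\cB$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:plane}]
Let $g\in\cA$, and take $\delta$ and $C$ from Proposition \ref{prop:main} with $\Lambda=\Lambda(g)$. Let $g_1$ be entire with $\rho|g_1'|\le\delta$. We claim that $g+g_1\in\cG$.

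For $M>0$ put $\tau_M(t):=M\tanh(t/M)$, so that $|\tau_M'|\le1$ and $|\tau_M''|\le1/M$. Fix a sign and set
$$
h_0:=\pm\tau_M(\re g),\qquad h:=h_0\pm\tau_M(\re g_1).
$$
As $\re g$ and $\re g_1$ are harmonic, both $|\Delta h_0|$ and $|\Delta h|$ are at most $(|g'|^2+|g_1'|^2)/M$. Since $g,g_1\in\cB$, it follows that $h_0,h\in\cH$ for all large $M$. Clearly $\rho|\nabla(h-h_0)|\le\delta$. Moreover $|h_0-h_0(w)|\le|\re(g-g(w))|$, so \eqref{eq:test} holds. Thus \eqref{eq:L1} holds with $C$ independent of $M$. Let $M\to\infty$, apply Fatou's lemma, and add the results for the two signs. This proves the claim.

By the claim and Lemma \ref{lem:inclusions}, $\cG=\cA$ and this set is open in $\cB$. We already know that $\cA$ is convex, symmetric and contains $0$.

The equivalence of (b) and (c) is now Lemma \ref{lem:basic}(a), and (a) implies (b) by Lemma \ref{lem:basic}(b). Assume (c). The kernel $\kappa(z,w)e^{|\re(g(z)-g(w))|}$ is symmetric, and \eqref{eq:G} is Schur's test for it with the test function $1/\rho$. So it defines a bounded operator on $L^2(dA)$, and Lemma \ref{lem:basic}(c) gives (a).
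\end{proof}

\section{The Case of Several Variables}\label{sec:higher}

\subsection{The condition with exponent $p>2$}

\begin{proof}[\bf Proof of Theorem \ref{thm:bump}]
Suppose first that $\cS_p(u,v)<\infty$ with $p>2$. By Lemma \ref{lem:basic}(a), $u=e^g$ and $v=ce^{-g}$ with $\frac p2g\in\cA$, and hence $g\in\cA$. Write $H(z,w):=|\re(g(z)-g(w))|$. Then $\int\kappa^2e^{pH}\,dV(z)\lesssim1$. By H\"older's inequality with exponents $p,p'$ and by \eqref{eq:SV},
$$
\int\kappa e^H\,dV(z)\le\Bigl(\int\kappa^2e^{pH}\,dV(z)\Bigr)^{1/p}\Bigl(\int\kappa^{(1-2/p)p'}\,dV(z)\Bigr)^{1/p'}\lesssim1 .
$$
Schur's test and Lemma \ref{lem:basic}(c) show that $T_uT_{\overline v}$ is bounded.

Conversely, suppose that $T=T_uT_{\overline v}$ is bounded. By Lemma \ref{lem:basic} we may assume $u=e^g$ and $v=e^{-g}$ with $g\in\cA$. The lower bound in \eqref{eq:SV} gives
$$
\int_{|z-w|<r_0}|u|^2\,dV\lesssim|u(w)|^2 .
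$$
Hence $|\nabla u|\lesssim|u|$ by Cauchy's estimate, and $g$ is affine by Liouville's theorem.

Put $b:=\overline u/u$. Since $uK_z\in\F$ for all $z$, we have $P(\overline uK_w)=\overline{u(w)}K_w$. Therefore
$$
T_bTK_w=\overline{v(w)}P(\overline uK_w)=K_w .
$$
So $T_bT=I$. Exchanging $u$ and $v$ gives $T_{\overline b}T^*=I$, that is, $TT_b=I$. Consequently
$$
A:=PbP+I-P
$$
is invertible on $L^2_\phi$, and $A^{-1}=T$ on $\F$.

Let $\eta$ be a bounded real function with Lipschitz constant at most $1$, and let $0<\delta\le\delta_0/2$. By \eqref{eq:SV},
$$
\kappa(z,w)\,\bigl|e^{\delta(\eta(z)-\eta(w))}-1\bigr|\lesssim\delta|z-w|e^{-\delta_0|z-w|/2}.
$$
Schur's test gives $\|e^{\delta\eta}Pe^{-\delta\eta}-P\|\lesssim\delta$, and hence $\|e^{\delta\eta}Ae^{-\delta\eta}-A\|\lesssim\delta$, uniformly in $\eta$. So we can fix $\delta>0$ such that $\|e^{\delta\eta}A^{-1}e^{-\delta\eta}\|\le2\|A^{-1}\|$ for all such $\eta$. Then
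$$
\|e^{\delta\eta}Tk_w\|\le2\|A^{-1}\|\,\|e^{\delta\eta}k_w\|.
$$
Take $\eta=\min(|\cdot-w|,M)$. The right side is bounded uniformly in $w$ and $M$, by \eqref{eq:SV}. Letting $M\to\infty$ we find
$$
\sup_w\bigl\|e^{\delta|\cdot-w|+\re(g-g(w))}k_w\bigr\|<\infty .
$$
The same argument for $T^*$ gives this bound, for some $\delta>0$, with $-g$ in place of $g$. Since $g$ is affine, $tg\in\cA$ for some $t>1$. By Lemma \ref{lem:basic}(a), $\cS_{2t}(u,v)<\infty$.
\end{proof}

\subsection{The periodic weight}
Let $\phi$ be given by \eqref{eq:periodic}. We take $\epsilon<1/(2n)$, and so small that \eqref{eq:hess} holds. Then $\F$ is the classical Fock space $\mathcal F^2$ with an equivalent norm. Let $(\cdot,\cdot)$ be the inner product of $\mathcal F^2$, given by the measure $\pi^{-n}e^{-|z|^2}dV$. Its reproducing kernels are $E_w(z)=e^{z\cdot\overline w}$. The Weyl operators
$$
W_\zeta f(z):=e^{z\cdot\overline\zeta-|\zeta|^2/2}f(z-\zeta)
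$$
act on all entire functions and are unitary on $\mathcal F^2$. They satisfy
\begin{equation}\label{eq:weyl}
W_\zeta W_\eta=e^{-i\im\zeta\cdot\overline\eta}\,W_{\zeta+\eta},\qquad
\bigl(e^{2i\im z\cdot\overline\zeta}f_1,f_2\bigr)=e^{-|\zeta|^2/2}(W_\zeta f_1,f_2)
\end{equation}
for $f_1,f_2\in\mathcal F^2$. These standard identities \cite{BC} can be checked on the kernels $E_w$.

Put $d:=2n$ and $\beta:=\epsilon e^{-\pi}$. Let $\gamma_1,\dots,\gamma_d$ be the vectors $\sqrt{2\pi}\,e_j$ and $i\sqrt{2\pi}\,e_j$, where $e_1,\dots,e_n$ is the standard basis of $\C^n$. They generate a lattice $\Gamma$, which we identify with $\Z^d$. By \eqref{eq:weyl}, $W_\gamma W_{\gamma'}=W_{\gamma+\gamma'}$ for $\gamma,\gamma'\in\Gamma$. The factor in braces in \eqref{eq:periodic} equals $1-\epsilon\sum_{j=1}^d\cos(2\im z\cdot\overline\gamma_j)$. So \eqref{eq:weyl} also gives $\ip{f_1}{f_2}=(Gf_1,f_2)$, where
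$$
G:=I-\frac\beta2\sum_{j=1}^d\bigl(W_{\gamma_j}+W_{-\gamma_j}\bigr).
$$
Expanding $G^{-1}$ in its Neumann series, we obtain
$$
K_w=G^{-1}E_w=\sum_{\gamma\in\Gamma}c_\gamma W_\gamma E_w,\qquad\|K_w\|\approx e^{|w|^2/2}.
$$
Here $c_\gamma$ is the sum of $(\beta/2)^k$ over all $k\ge0$ and all paths of $k$ steps $\pm\gamma_j$ leading from $0$ to $\gamma$.

Now let $u=E_a$ and $v=1/u$. Direct computation gives
\begin{equation}\label{eq:commute}
uW_\gamma f=e^{\gamma\cdot\overline a}\,W_\gamma(uf),\qquad\overline{v(w)}\,uE_w=e^{|a|^2/2}\,W_aE_w
\end{equation}
for every entire $f$. Hence, with pointwise convergence,
\begin{equation}\label{eq:series}
\overline{v(w)}\,uK_w=e^{|a|^2/2}\sum_{\gamma\in\Gamma}c_\gamma e^{\gamma\cdot\overline a}\,W_\gamma W_aE_w .
\end{equation}
Put $t_j:=\re\gamma_j\cdot\overline a$, and let $\mu$ be the measure on $\Gamma$ with mass $\frac\beta2e^{\pm t_j}$ at $\pm\gamma_j$. Its total mass is $\beta\sum_j\cosh t_j=s(a)$. The moduli of the coefficients in \eqref{eq:series} form the Green function of $\mu$:
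\begin{equation}\label{eq:walk}
m_\gamma:=\bigl|c_\gamma e^{\gamma\cdot\overline a}\bigr|=\sum_{k=0}^\infty\mu^{*k}(\{\gamma\}).
\end{equation}

\begin{lem}\label{lem:walk}
If $n\ge2$ and $s(a)=1$, then $\sum_\gamma m_\gamma^2<\infty$.
\end{lem}

\begin{proof}
For $\theta\in[-\pi,\pi]^d$,
$$
1-\widehat\mu(\theta)=\beta\sum_{j=1}^d(1-\cos\theta_j)\cosh t_j-i\beta\sum_{j=1}^d\sin\theta_j\sinh t_j .
$$
The real part is $\gtrsim|\theta|^2$. The imaginary part is $\ell(\theta)+O(|\theta|^3)$ for a linear form $\ell$. This form is nonzero, since $s(0)<1$ forces $t_j\neq0$ for some $j$. Thus $|1-\widehat\mu(\theta)|\gtrsim|\ell(\theta)|+|\theta|^2$.

For $0<r<1$ we have $|1-r\widehat\mu|\ge r|1-\widehat\mu|$, because $\re(1-\widehat\mu)\ge0$. Apply Parseval's identity to $\sum_kr^k\mu^{*k}$ and let $r\uparrow1$. After a rotation of coordinates, with $\theta=(\theta_1,\theta')\in\R\times\R^{d-1}$, we get
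$$
\sum_\gamma m_\gamma^2\lesssim\int_{|\theta|\le\pi\sqrt d}\frac{d\theta}{(|\theta_1|+|\theta'|^2)^2}\le2\int_{|\theta'|\le\pi\sqrt d}\frac{d\theta'}{|\theta'|^2}.
$$
The last integral is finite because $d-1\ge3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:example}]
We distinguish three cases.

\medskip\noindent
\textbf{Case 1: $s(a)<1$.}
By \eqref{eq:walk}, $\sum_\gamma m_\gamma=1/(1-s(a))<\infty$. So
$$
T:=e^{|a|^2/2}\Bigl(\sum_\gamma c_\gamma e^{\gamma\cdot\overline a}W_\gamma\Bigr)W_aG
$$
is a bounded operator, and it satisfies \eqref{eq:def} by \eqref{eq:series}. Lemma \ref{lem:basic}(b) gives $\cS_2(u,v)<\infty$.

\medskip\noindent
\textbf{Case 2: $s(a)=1$.}
Suppose that a bounded operator $T$ satisfies \eqref{eq:def}, and put
$$
G_a:=I-\frac\beta2\sum_{j=1}^d\bigl(e^{\gamma_j\cdot\overline a}W_{\gamma_j}+e^{-\gamma_j\cdot\overline a}W_{-\gamma_j}\bigr).
$$
By \eqref{eq:commute}, $G_a(uf)=uGf$ for entire $f$, and hence $G_aTK_w=e^{|a|^2/2}W_aE_w$. Thus $G_aTG^{-1}=e^{|a|^2/2}W_a$, and $G_a$ is surjective. As $G_a$ is normal on $\mathcal F^2$, it is invertible.

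On the other hand, \eqref{eq:weyl} gives $W_\zeta^{-1}W_{\gamma_j}W_\zeta=e^{-2i\im\gamma_j\cdot\overline\zeta}\,W_{\gamma_j}$, and the map $\zeta\mapsto(\im\gamma_j\cdot\overline\zeta)_{j=1}^d$ sends $\C^n$ onto $\R^d$. So the joint spectrum of the commuting unitaries $W_{\gamma_1},\dots,W_{\gamma_d}$ is invariant under all translations of the $d$-torus, and is therefore the whole torus. Evaluating at the point $(e^{-i\im\gamma_j\cdot\overline a})_{j=1}^d$, we see that the spectrum of $G_a$ contains $1-\beta\sum_j\cosh t_j=0$. This contradiction shows that $T_uT_{\overline v}$ is not bounded.

Now let $n\ge2$. The unit vectors $e^{-|w|^2/2}W_\gamma W_aE_w$ of $\mathcal F^2$ are multiples of the kernels $E_{w+a+\gamma}$. The entries of their Gram matrix thus have modulus $e^{-|\gamma-\gamma'|^2/2}$, so this matrix is bounded on $\ell^2(\Gamma)$ uniformly in $w$. By \eqref{eq:series} and Lemma \ref{lem:walk},
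$$
\bigl\|\overline{v(w)}\,uK_w\bigr\|\lesssim e^{|w|^2/2}\Bigl(\sum_\gamma m_\gamma^2\Bigr)^{1/2}\lesssim\|K_w\| .
$$
Since $s(-a)=s(a)$, the same holds with $u$ and $v$ exchanged. Hence $\cS_2(u,v)<\infty$.

\medskip\noindent
\textbf{Case 3: $s(a)>1$.}
Choose $\lambda\in(0,1)$ with $s(\lambda a)=1$. If $\cS_2(u,v)<\infty$, then $\cS_{2/\lambda}(E_{\lambda a},E_{-\lambda a})<\infty$. By Theorem \ref{thm:bump} the Toeplitz product for the parameter $\lambda a$ would be bounded, contrary to Case 2. So $\cS_2(u,v)=\infty$, and $T_uT_{\overline v}$ is not bounded by Lemma \ref{lem:basic}(b).
\end{proof}

\begin{rem}
The dimension enters the two arguments at matching places. The proof of Proposition \ref{prop:main} needs cut-off functions with small Dirichlet integral. These do not exist in $\C^n$ for $n\ge2$, where balls have positive Newtonian capacity. In the other direction, the last integral in the proof of Lemma \ref{lem:walk} diverges when $n=1$. This agrees with Theorem \ref{thm:plane}, which together with Theorem \ref{thm:example}(a) shows that $\cS_2(u,v)=\infty$ when $n=1$ and $s(a)=1$. We do not know whether Sarason's conjecture holds for planar weights that satisfy (R1) but not (R2).
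\end{rem}

\begin{thebibliography}{99}

\bibitem{APR} A. Aleman, S. Pott and M. C. Reguera, {\em Sarason conjecture on the Bergman space}, Int. Math. Res. Not. IMRN (2017), no. 14, 4320--4349.

\bibitem{BC} C. A. Berger and L. A. Coburn, {\em Toeplitz operators on the Segal--Bargmann space}, Trans. Amer. Math. Soc. 301 (1987), 813--829.

\bibitem{Be} B. Berndtsson, {\em Weighted estimates for $\overline\partial$ in domains in $\mathbb C$}, Duke Math. J. 66 (1992), 239--255.

\bibitem{Bo} E. Bolthausen, {\em A note on the diffusion of directed polymers in a random environment}, Comm. Math. Phys. 123 (1989), 529--534.

\bibitem{BYZ} H. Bommier-Hato, E. H. Youssfi and K. Zhu, {\em Sarason's Toeplitz product problem for a class of Fock spaces}, Bull. Sci. Math. 141 (2017), 408--442.

\bibitem{Ca} I. Casseli, {\em On products of some Toeplitz operators on polyanalytic Fock spaces}, Czechoslovak Math. J. 70 (2020), 369--379.

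\bibitem{CWXC} J. Chen, X. Wang, J. Xia and G. Cao, {\em Sarason's Toeplitz product problem on the Fock--Sobolev space}, Acta Math. Sin. (Engl. Ser.) 34 (2018), 288--296.

\bibitem{CPZ} H. R. Cho, J.-D. Park and K. Zhu, {\em Products of Toeplitz operators on the Fock space}, Proc. Amer. Math. Soc. 142 (2014), 2483--2489.

\bibitem{Ch} M. Christ, {\em On the $\overline\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$}, J. Geom. Anal. 1 (1991), 193--230.

\bibitem{CT} J. M. Combes and L. Thomas, {\em Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{CU} D. Cruz-Uribe, {\em The invertibility of the product of unbounded Toeplitz operators}, Integral Equations Operator Theory 20 (1994), 231--237.

\bibitem{De} J.-P. Demailly, {\em Complex Analytic and Differential Geometry}, online book, Institut Fourier, 2012.

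\bibitem{He} H. Hedenmalm, {\em On H\"ormander's solution of the $\overline\partial$-equation. I}, Math. Z. 281 (2015), 349--355.

\bibitem{Ho} L. H\"ormander, {\em $L^2$ estimates and existence theorems for the $\overline\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{I} J. Isralowitz, {\em Invertible Toeplitz products, weighted norm inequalities, and $A_p$ weights}, J. Operator Theory 71 (2014), 381--410.

\bibitem{L} E. H. Lieb, {\em A refinement of Simon's correlation inequality}, Comm. Math. Phys. 77 (1980), 127--135.

\bibitem{MMO} N. Marco, X. Massaneda and J. Ortega-Cerd\`a, {\em Interpolating and sampling sequences for entire functions}, Geom. Funct. Anal. 13 (2003), 862--914.

\bibitem{N} F. Nazarov, {\em A counterexample to Sarason's conjecture}, unpublished manuscript, 1997.

\bibitem{Sa} D. Sarason, {\em Products of Toeplitz operators}, in: Linear and Complex Analysis Problem Book 3, Part I, Lecture Notes in Math. 1573, Springer, 1994, 318--319.

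\bibitem{SV} A. P. Schuster and D. Varolin, {\em Toeplitz operators and Carleson measures on generalized Bargmann--Fock spaces}, Integral Equations Operator Theory 72 (2012), 363--392.

\bibitem{Si} B. Simon, {\em Correlation inequalities and the decay of correlations in ferromagnets}, Comm. Math. Phys. 77 (1980), 111--126.

\bibitem{SZ1} K. Stroethoff and D. Zheng, {\em Products of Hankel and Toeplitz operators on the Bergman space}, J. Funct. Anal. 169 (1999), 289--313.

\bibitem{SZ2} K. Stroethoff and D. Zheng, {\em Invertible Toeplitz products}, J. Funct. Anal. 195 (2002), 48--70.

\bibitem{V} J. A. Virtanen, {\em On the product formula for Toeplitz and related operators}, arXiv:2205.12345.

\bibitem{Zh} D. Zheng, {\em The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. 138 (1996), 477--501.

\end{thebibliography}

\end{document}
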